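# Temporal summation beyond the carrier-lifetime limit in a neuromimetic micropillar laser

Claude

*Autonomous unpublished manuscript*

**Abstract.** Excitable lasers with a saturable absorber sum sub-threshold stimuli. They are usually treated as leaky integrate-and-fire neurons, whose timing resolution is set by the carrier lifetime. We prove, in the slow-carrier limit of the Yamada model, the summation law for any finite train of incoherent and coherent stimuli. The two kinds of stimuli fail to commute on the scale of the photon lifetime. A single micropillar can therefore detect order and coincidence within a window independent of the carrier lifetime. For published micropillar parameters we prove, without taking any limit, that the order of two stimuli 33 ps apart is resolved with 25% amplitude tolerance. The standard integrate-and-fire neuron cannot do this at any delay.

---

Neuromimetic photonic systems encode information in the timing of optical spikes. Their usefulness depends on how finely a single unit can distinguish the arrival times of its inputs.

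A neuron reads these times through temporal summation: inputs that are too weak separately trigger a spike if they arrive close together [1]. This makes it a coincidence detector, as in sound localization [2]. Dendrites can also recognize the order of their inputs [3].

In optics, the laser with saturable absorber was identified with a leaky integrate-and-fire (LIF) neuron in Ref. [4]. Selmi *et al.* [5] demonstrated temporal summation in a micropillar laser, with a critical delay of 600–700 ps for two pump pulses. They also observed summation of two resonant pulses, and noted a slight non-commutativity of unequal pump pulses due to carrier decay. Later laser neurons have shown summation or coincidence detection on scales from 0.4 ns to a few nanoseconds [6–8]. An injected laser has shown a preferred delay near 0.12 ns [9].

On the theoretical side, approximate single-pulse thresholds and latencies were obtained in Ref. [10]. Singular perturbation results for the micropillar and its refractory behavior are given in Ref. [11], and the different spikes produced by gain and intensity perturbations are explained in Ref. [12]. The fluence integrals used below come from classical Q-switching theory [13,14], and the slow–fast geometry of the model was studied in Ref. [15].

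In this Letter we derive the summation law for arbitrary trains that mix both kinds of stimuli. We show that the carrier lifetime limits the resolution when only one kind is used, and that mixing them removes this limit. To our knowledge neither the law nor this consequence has been reported. All results are analytical.

We use the Yamada model of Ref. [5], with time in units of the photon lifetime. Let $\varepsilon=\gamma_g$ be the gain recombination rate, $\sigma=\gamma_{as}/\gamma_g$ the ratio of the absorber and gain rates, $s$ the saturation parameter, and $a=\sigma s$. The scaled intensity $u=\varepsilon I$, gain $G$ and absorption $Q$ obey

$$
\dot u=-Du+\varepsilon b,\qquad
\dot G=\varepsilon(\mu-G)-Gu,\qquad
\dot Q=\sigma\varepsilon(\gamma-Q)-aQu. \tag{1}
$$

Here $D=1+Q-G$ is the net loss and $b=\beta(G+\eta)^2$, with $\eta\ge0$, describes spontaneous emission. Put $d=1+\gamma-\mu>0$, $g=\mu-G$ and $q=\gamma-Q\ge0$. Then $D=d+g-q$ and

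$$
\dot D=-(aQ-G)u+\varepsilon\,[\,d-D+(\sigma-1)q\,]. \tag{2}
$$

The laser starts at rest. A stimulus $(m,J)$ instantaneously adds $m\ge0$ to $G$ (an incoherent pump pulse) and $J\ge0$ to $u$ (a coherent pulse at cavity resonance).

Any deterministic threshold device has a narrow window if the summed input is tuned barely above threshold, so a meaningful comparison must allow for amplitude errors. We say that a task is performed with *tolerance* $\rho>1$ if it succeeds when each amplitude varies independently between its nominal value and $\rho$ times that value.

As a benchmark, take an LIF neuron with leak rate $\varepsilon$, threshold $\theta$ and instantaneous inputs $m_A,m_B$. Each input alone is sub-threshold, so $\rho m_{A,B}\le\theta$. If A leads by $\delta$, the potential reaches $m_B+m_Ax$, with $x=e^{-\varepsilon\delta}$.

Suppose the neuron must fire at one delay and stay silent at another, a distance $w$ away. The two nominal potentials differ by more than $\theta(1-1/\rho)$ and by at most $(\theta/\rho)(1-e^{-\varepsilon w})$. For identical inputs, $2m>\theta\ge\rho m(1+e^{-\varepsilon w})$. Hence

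$$
w>\frac1\varepsilon\ln\frac1{2-\rho}\quad\text{in general},\qquad
w>\frac1\varepsilon\ln\frac{\rho}{2-\rho}\quad\text{for identical inputs}. \tag{3}
$$

Suppose instead that it must fire for the order AB and stay silent for BA. Then $\theta<x(m_A+m_Bx)+(1-x^2)m_B\le(\theta/\rho)(1+x-x^2)$, so

$$
\rho<1+x-x^2\le 5/4. \tag{4}
$$

We will exceed both limits.

For the laser we assume that $\sigma\ge1$ and that there is a number $G_0>1$ with

$$
k\equiv\frac{G_0}{s(G_0-1)}<1,\qquad \mu-\frac{kd}{1-k}>G_0. \tag{5}
$$

This holds for small $d$ whenever $s>1+1/\gamma$. It holds for the parameters of Ref. [5] with $G_0=2.2$.

Condition (5) ensures that $G>G_0$ and $aQ>G$ for as long as $D\ge0$. To see this, let $\kappa=k/\sigma$ and $h=g-\kappa q$, so that

$$
\dot h=\varepsilon[(k-\kappa)q-h]+(G-\kappa aQ)u .
$$

If $D\ge0$ and $G\ge G_0$, then $G\le\kappa aQ$, and the last term is non-positive. Also $(1-\kappa)q\le d+h$, so the bracket is negative for $h>\bar h=(k-\kappa)d/(1-k)$. The bound $h\le\bar h$ holds at rest and is preserved by stimuli and by each of the two terms separately. It gives $q\le d/(1-k)$ and $g\le kd/(1-k)$, hence $G>G_0$.

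We call the laser *silent* if $D>0$ at all times, in which case $Q>G_0-1$. We say that it *fires* if its absorber is bleached down to a fixed level $Q_f$, with $1/(a-1)<Q_f<G_0-1$. For small $\varepsilon$ this is a Q-switched pulse with $I$ of order $1/\varepsilon$.

For $\varepsilon=0$, Eqs. (1) are solved in terms of the fluence $E=\int u\,dt$. The state $(u,G,Q)$ becomes

$$
\big(u-\Phi(E),\;Ge^{-E},\;Qe^{-aE}\big),\qquad \Phi(E)=E+Q\,r(E)-G\,p(E), \tag{6}
$$

with $p(E)=1-e^{-E}$ and $r(E)=(1-e^{-aE})/a$. Define the barrier

$$
B(G,Q)=\max\{\Phi(E):\ 0\le E\le a^{-1}\ln(Q/Q_f)\}. \tag{7}
$$

Along the curve (6), $\Phi'=D$. At any zero of $D$ with $Q\ge Q_f$ we have $dD/dE=1-(a-1)Q<0$. Moreover, $D$ must vanish before $Q$ reaches $G_0-1$. Thus, if $D>0$ initially, $D$ changes sign exactly once in the range (7), at a fluence $E_*$, and $B=\Phi(E_*)$. If $D\le0$ initially, $B=0$.

Consider now the limit $\varepsilon\to0$, $\beta\to0$, $\varepsilon\ln(1/\beta)\to0$, for a finite train with convergent amplitudes. A gap $\delta$ between stimuli is *short* if it has a finite limit. It is *long* if $\delta\to\infty$ and $\varepsilon\delta\to T\in[0,\infty]$. Every sequence of gaps has a subsequence of one of these kinds, so conclusions valid for both are uniform in the delay.

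**Summation law.** *Start from $(u,G,Q)=(0,\mu,\gamma)$ and apply the following rules.*

1. *At a stimulus, add $J$ to $u$ and $m$ to $G$. If $D<0$ or $u>B(G,Q)$, the laser fires. If $u<B(G,Q)$, continue.*
2. *Across a short gap, apply (6) with $E$ defined by $\delta=\int_0^E dy/[u-\Phi(y)]$, or with $E=0$ if $u=0$.*
3. *Across a long gap, apply (6) with $E$ equal to the first root of $\Phi(E)=u$. Then multiply $g$ by $e^{-T}$ and $q$ by $e^{-\sigma T}$.*

*If every stimulus is passed, the laser is silent. These outcomes hold for Eqs. (1) sufficiently close to the limit. Only the borderline $u=B$, $D\ge0$ is left undecided.*

Rule 2 follows from continuous dependence on a bounded time interval. The fluence stays below $E_*$, so $D$ stays positive.

For rule 3, and for the time after the last stimulus, note that the orbit (6) converges to a point with $u=0$ and $D>0$. Choose $\Delta>0$ with $3\Delta$ smaller than both this value of $D$ and $d$. Given a small $c>0$, there is a fixed time $L$ at which the true orbit has $u<c$ and $D>3\Delta$. Let $\bar b=O(\beta)$ be an upper bound on $b$. As long as $D\ge\Delta$,

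$$
u\le ce^{-\Delta(t-L)}+\frac{\varepsilon\bar b}{\Delta},\qquad
\int_L^t e^{-\varepsilon(t-t')}u\,dt'\le\frac{c+\bar b}{\Delta}. \tag{8}
$$

Equation (2) gives $\dot D\ge-a\gamma u+\varepsilon(d-D)$, and therefore $D\ge3\Delta-a\gamma(c+\bar b)/\Delta$. For small $c$ and $\beta$ this exceeds $\Delta$, so (8) holds throughout the gap. The same integral shows that $g$ and $q$ differ from free exponential decay by $O(c+\beta)$, uniformly in time. Since $c$ is arbitrary, rule 3 and the silence statement follow.

For rule 1, suppose first that $c=u-B>0$. While the true intensity exceeds $c/2$, we can use $E$ as the independent variable. Recombination changes $dG/dE$ and $dQ/dE$ by $O(\varepsilon/c)$, and later stimuli only increase $G$ and $u$. The intensity therefore stays above $u-\Phi(E)-o(1)\ge c-o(1)$ until $Q=Q_f$.

If instead $D<0$ and $u=0$ in the limit, then $\dot u\ge|D|u+\varepsilon\beta$. The intensity reaches any small fixed $c$ in a time $O(\ln(1/\varepsilon\beta))=o(1/\varepsilon)$, with fluence $O(c)$. The net loss is then still negative, so $B=0$ and the previous case applies. This completes the proof.

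We now apply the law to a sub-threshold stimulus $(m_1,J_1)$ followed after a delay $\delta$ by $(m_2,J_2)$. Let $(u,G,Q)$ be the state just before the second stimulus, and put

$$
J_c=B(G+m_2,Q)-u .
$$

The laser fires if $J_2>J_c$ and is silent if $J_2<J_c$. At zero delay, $J_c(0)=B(\mu+m_1+m_2,\gamma)-J_1$.

For short delays, $J_c$ depends on $\delta$ through the fluence $E$ accumulated so far. Let $E_*$ be the barrier position of $(G+m_2,Q)$. From (7), $\partial_GB=-p(E_*)$ and $\partial_QB=r(E_*)$. Using $(G+m_2)e^{-E_*}-Qe^{-aE_*}=1$, we find

$$
\frac{dJ_c}{dE}=G\,p(E_*)-aQ\,r(E_*)+D=m_2\,e^{-E_*}. \tag{9}
$$

If $m_2\ge D$, then $B=0$ and the derivative is $D>0$ instead.

Equation (9) is the central mechanism: added gain can only amplify light that has not yet left the cavity. If $J_1m_2=0$, the threshold is constant over short delays. If $J_1m_2>0$, it rises strictly, on the photon-lifetime scale, from $J_c(0)$ to

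$$
J_\infty=B(G_1e^{-E_1}+m_2,\ \gamma e^{-aE_1}). \tag{10}
$$

Here $G_1=\mu+m_1$, and $E_1$ is the total fluence of the first stimulus, given by rule 3.

Carrier relaxation never brings the threshold back below $J_\infty$. This is trivial if $J_\infty=0$. Otherwise, let $E_*$ be the barrier position in (10), and let $g_1\le G_1p(E_1)$ and $q_1=a\gamma\,r(E_1)$ be the values of $g$ and $q$ left by the first stimulus. Since $Q$ increases during relaxation, $E_*$ remains an allowed trial point in (7). With $\sigma\ge1$ this gives

$$
J_c(T)-J_\infty\ge(1-e^{-T})\,[\,q_1r(E_*)-g_1p(E_*)\,]. \tag{11}
$$

Adding gain moves the zero of $D$ to smaller fluence, so $E_1+E_*$ does not exceed the barrier position of $(G_1,\gamma)$. Hence $a\gamma e^{-a(y+z)}>G_1e^{-(y+z)}$ for $0\le y\le E_1$ and $0\le z\le E_*$. Integrating over this rectangle shows that the bracket in (11) is non-negative.

The two schemes of Ref. [5] both have $J_1m_2=0$. For two incoherent stimuli, the law reduces to the known LIF condition $m_2+m_1e^{-T}>d$. For two coherent stimuli it gives

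$$
J_c(T)=B(\mu-g_1e^{-T},\ \gamma-q_1e^{-\sigma T}). \tag{12}
$$

This starts at $B(\mu,\gamma)-J_1$, so the pulse energies add exactly. For $\sigma>1$ it exceeds $B(\mu,\gamma)$ at large $T$, because gain depletion outlasts absorber bleaching: the first pulse becomes inhibitory. In both schemes all delays $\delta=o(1/\varepsilon)$ have the same threshold. Neither can resolve times much shorter than the carrier lifetime at fixed tolerance.

Mixed stimuli behave differently. Suppose that

$$
J_c(0)<J_2<J_\infty. \tag{13}
$$

By (9) and (11), the laser fires below a unique critical delay $\delta_c$ and is silent at all longer delays. This $\delta_c$ is finite in units of the photon lifetime and independent of $\varepsilon$. The inequalities (13) are strict, so they persist over a closed range of amplitudes with some tolerance $\rho>1$, also independent of $\varepsilon$. Two functions follow.

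*Coincidence detection.* Send two identical two-color stimuli $(m,J)$, with $0<m<d/2$. At $J=\tfrac12B(\mu+2m,\gamma)$ we have $J=J_c(0)<J_\infty$, so (13) holds for slightly larger $J$. Each stimulus alone is sub-threshold, and the laser fires only for $|\delta|<\delta_c$. At fixed tolerance, the window is narrower than the LIF bound (3) by a factor of order $1/\varepsilon$.

*Order detection.* Send a coherent stimulus $(0,J)$ and an incoherent one $(m,0)$, with $0<m<d$. With the light first, $J_c(0)=0<J_\infty$ at $J=B(\mu+m,\gamma)$. Thus (13) holds for slightly larger $J$, and the laser is silent if the gain lags by more than $\delta_c$. It fires if the gain leads by any short delay, because $J>B(\mu+m,\gamma)$.

These conditions take a closed form close to the laser threshold. For $d\to0$ the relevant fluences are $O(d)$. To leading order, $\dot D=-Ku$ and $B=D^2/2K$, with $K=(a-1)\gamma-1$. Put $j=2KJ$ and $D_1^2=d^2-j$. The order detector then works when

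$$
(d-m)^2<j<d^2-m^2. \tag{14}
$$

After the coherent stimulus, $2Ku=D^2-D_1^2$, so $(D-D_1)/(D+D_1)$ decays as $e^{-D_1t}$. The gain stimulus triggers a spike if $D^2-D_1^2>(D-m)^2$, which gives

$$
\delta_c=\frac1{D_1}\ln\!\left[\left(\frac{D_1+m}{D_1-m}\right)^{2}\frac{d-D_1}{d+D_1}\right]. \tag{15}
$$

By (14), a tolerance $\rho$ is attainable if $\rho^2m^2+\rho(d-m)^2<d^2$ for some $m$. The left side is smallest at $m=d/(1+\rho)$, where it equals $\rho^2d^2/(1+\rho)$. The laser thus attains every

$$
\rho<\frac{1+\sqrt5}{2}\simeq1.618, \tag{16}
$$

compared with $5/4$ for the LIF neuron. The single-pillar coincidence detector is less tolerant. The same formulas, with nominal $m=d/4$ and $j=d^2/8$, give $\rho\simeq1.07$ under a common rescaling of the amplitudes.

The limit is only approximate for existing devices. For example, it gives a single-pulse gain threshold of 0.52, whereas Ref. [5] finds 0.581 numerically. We therefore prove the effect directly for the parameters of that work:

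$$
\varepsilon=0.005,\quad\sigma=2,\quad s=10,\quad\mu=2.48,\quad\gamma=2,\quad\eta=1.6,\quad\beta=10^{-5}.
$$

The photon lifetime is 3.25 ps, and we take $Q_f=1$.

**Order detection at the published parameters.** *Let $0.24\le m\le0.30$ and $1.84\times10^{-3}\le J\le2.30\times10^{-3}$. Either stimulus alone leaves the laser silent. The laser fires if the gain stimulus leads by $0\le\delta\le10$. It is silent if the gain stimulus lags by any $\delta\ge10$.*

The rest state has $3.2<10^4I<3.3$, as substitution in $ID=b$ shows. Hence $0.51<D<0.515$, $0<g<10^{-3}$ and $u<2\times10^{-6}$ at rest. At all times $g\ge-0.3$, so $G\le2.78$ and $\varepsilon b<9.6\times10^{-7}$. Equation (2) becomes

$$
\dot D=-(27.12-19g+20D)\,u+\varepsilon(1.04-2D+g). \tag{17}
$$

We will use

$$
\Psi_K(D)=\int_0^D\frac{y\,dy}{K+20y}=\frac D{20}-\frac K{400}\ln\!\Big(1+\frac{20D}{K}\Big).
$$

Suppose first that the light arrives first, at $t=0$. Until the gain stimulus, $g\ge0$ and $b<1.67\times10^{-4}$. Put $V=\Psi_{27.12}(\min\{D,0.51\})-u$. For $0.31\le D\le0.51$,

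$$
\dot V\ge\varepsilon\left[\frac{2D(0.52-D)}{27.12+20D}-b\right]>0 .
$$

For $D>0.51$, $\dot V=Du-\varepsilon b$, which is positive when $u>2\times10^{-3}$. Thus $V$ cannot fall through the level $\Psi_{27.12}(0.31)=1.541\times10^{-3}$. It starts above this level, since $V(0^+)\ge(3.854-2.302)\times10^{-3}$. Therefore $D>0.31$ until the gain stimulus, and for $t\ge10$

$$
u\le2.302\times10^{-3}e^{-3.1}+3.1\times10^{-6}<1.08\times10^{-4}.
$$

The gain stimulus then leaves the state in the region $D\ge0.01$, $u\le1.08\times10^{-4}$. This region is invariant. On its two faces, $\dot u\le-1.08\times10^{-6}+9.6\times10^{-7}<0$ and $\dot D\ge-33.02\times1.08\times10^{-4}+3.6\times10^{-3}>0$. The laser is silent.

Suppose now that the gain arrives first, at $t=-\delta$. The state enters the region $D\ge0.2$, $u\le5\times10^{-6}$, which is invariant by the same two checks. Over at most 10 time units,

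$$
g\le-0.239\,e^{-0.05}+1.4\times10^{-4}<-0.227 .
$$

Then $\dot D\le\varepsilon(0.813-2D)$, starting from $D<0.275$, gives $D(0)<0.288$.

After the coherent stimulus at $t=0$, and for as long as $D\ge0$ and $g\le-0.14$,

$$
\dot D\le-(29.7+20D)\,u+4.5\times10^{-3}. \tag{18}
$$

Put $c=1.52\times10^{-4}$, $u_1=3.2\times10^{-4}$ and

$$
W=u-u_1-c\ln(u/u_1)-\Psi_{29.7}(D).
$$

For $u\ge c$, Eq. (18) gives $\dot W\ge D\,(c-4.5\times10^{-3}/29.7)\ge0$. Initially $W\ge(1.520-0.266-1.239)\times10^{-3}>0$. Hence $u$ cannot fall to $u_1$, $D$ decreases, and $u>u_1+\Psi_{29.7}(D)\ge u_1+D^2/71$. It follows that

$$
\dot D\le-29.7\,(1.68\times10^{-4}+D^2/71),
$$

so $D$ reaches zero in less than 35 time units. Integrating (18) bounds the fluence during this time by 0.015. Thus $g\le-0.227e^{-0.175}+2.78\times0.015<-0.148$, and the condition $g\le-0.14$ cannot fail before $D=0$.

The laser therefore reaches $D=0$ with $u>u_1$. Suppose that $Q$ stayed above 1 forever. Then $G<0.139\,aQ$ and $q<1$, so $h=g-0.139q$ obeys $\dot h\le\varepsilon(0.139-h)$, which gives $g\le0.278$. For $-0.01\le D\le0$, Eq. (17) now gives $\dot D\le-21.6\,u_1+6.69\times10^{-3}<0$. So $D$ falls to $-0.01$ and stays at or below it, and $u$ grows exponentially. This contradicts $Q>1$, because $\dot Q\le0.01-20u$. The laser fires, which completes the proof.

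Both amplitude ranges have $\rho=5/4$, and 10 photon lifetimes are 32.5 ps. By (4), the LIF neuron cannot detect order with this tolerance at any delay.

Two such pillars also form a coincidence detector. One receives the incoherent part of input A and the coherent part of input B, and the other receives the reverse. Both fire at zero delay, and at least one is silent for $|\delta|\ge32.5$ ps. At the same tolerance and carrier lifetime, Eq. (3) requires about 330 ps for identical inputs, and about 190 ps for any choice of weights.

These results concern deterministic rate equations with instantaneous stimuli. An experiment would need pulses and carrier capture times short compared with the window, so the 80 ps pulses of Ref. [5] would be too long. Noise is not treated. Interference between resonant pulses is neglected, which matters for the single-pillar coincidence detector but not for the order detector or the two-pillar scheme. The recovery time between decisions is still set by the carriers.

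In conclusion, we have obtained the temporal summation law of a micropillar neuron for any finite train of coherent and incoherent stimuli. Integrate-and-fire behavior is its purely incoherent special case. When light precedes gain, the threshold varies on the photon-lifetime scale, so order and coincidence can be detected within a window that the carrier lifetime does not limit. For the published parameters the proven resolution is 33 ps at 25% tolerance, ten times finer than integrate-and-fire summation of identical pulses allows. Reaching it requires a change in the stimuli, but none in the device.
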